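\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gr}{\mathbf{gr}}
\newcommand{\SK}{\operatorname{SK}_1}
\newcommand{\TK}{\operatorname{TK}_1}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\charr}{\operatorname{char}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\bH}{\mathbf H}
\newcommand{\Emu}{E^{(\mu)}}
\newcommand{\IE}{\mathcal I_E}

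\title{Short proofs of the comparison theorems for $\mathrm{TK}_1$\\ of graded and valued division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\TK$ denote the torsion subgroup of the Whitehead group $K_1$. Khanh, Khoa, and Wadsworth proved that a tame division algebra $D$ over a Henselian field $K$ gives rise to an exact sequence
$$
1\longrightarrow \mu_K\cap(1+M_K)\longrightarrow \TK(D)\longrightarrow \TK(\gr(D))\longrightarrow 1,
$$
and that a graded division algebra $E$ with quotient division ring $q(E)$ satisfies
$$
\TK(E)\cong\TK(q(E)).
$$
We give short proofs of both theorems in full generality. The first comes from applying Hensel's lemma to a single equation in $D$. The second comes from using the grading to join an element of $q(E)$ to a homogeneous element along a line. The congruence and stability theorems for $\SK$ are not assumed, but are proved by the same arguments.
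\end{abstract}

\section{Introduction}

The Whitehead group $K_1(D)=D^*/[D^*,D^*]$ of a finite-dimensional division algebra $D$ has two subgroups of particular interest: the kernel $\SK(D)$ of the reduced norm, and the torsion subgroup $\TK(D)$, which was studied by Motiee in \cite{M}. Both are much easier to compute for graded division algebras, whose units are all homogeneous. One therefore wants theorems comparing the graded groups with the ungraded ones.

For $\SK$, two such theorems were proved by Hazrat and Wadsworth in \cite{HaW}, extending work of Platonov \cite{P1,P2} and of Platonov and Yanchevski\u{\i} \cite{PY}. Their counterparts for $\TK$ are the main results of the recent paper \cite{KKW} of Khanh, Khoa, and Wadsworth. The first concerns a tame division algebra $D$ with Henselian center $K$. It gives an exact sequence
\begin{equation}\label{eq:intro-valued}
1\longrightarrow \bH\longrightarrow \TK(D)\longrightarrow \TK(\gr(D))\longrightarrow 1,
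\end{equation}
in which the obstruction group $\bH$, introduced in \cite{KK}, is isomorphic to the group of roots of unity of $K$ with residue $1$. The second is the stability theorem: for every graded division algebra $E$,
\begin{equation}\label{eq:intro-stable}
\TK(E)\cong\TK(q(E))\qquad\text{and}\qquad \SK(E)\cong\SK(q(E)).
\end{equation}
Our aim is to prove (\ref{eq:intro-valued}) and (\ref{eq:intro-stable}) more simply, with no added hypotheses.

The proof of (\ref{eq:intro-valued}) in \cite{KKW} rests on the congruence theorem for $\SK$, which says that a principal unit of reduced norm $1$ is a product of commutators. That theorem is due to Platonov \cite{P1} for complete discrete valuations. Hazrat \cite{H} found a short proof when the residue characteristic does not divide the index, and the general tame case occupies Appendix~B of \cite{HaW}. We choose a basis of $D$ consisting of additive commutators together with one element $e_1$ of unit trace. Hensel's lemma then shows that every principal unit has the form $1+ce_1$, with $c\in K$, up to multiplicative commutators. This gives the congruence theorem and the surjectivity of the reduced norm on principal units at the same time (Th.~\ref{thm:congruence}), with no division into cases. The sequence (\ref{eq:intro-valued}) follows in a few lines (Th.~\ref{thm:valued}). The idea of differentiating a product of commutators is borrowed from the classical theory over local fields, where it is used to show that commutator subgroups of semisimple groups are open. Here tameness lets the argument reach all principal units.

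The proof of (\ref{eq:intro-stable}) in \cite{KKW} is already simpler than the proof for $\SK$ in \cite{HaW}. It quotes from \cite{HaW} the divisor theory of twisted polynomial rings, proceeds by induction on the rank of the grade group, analyzes a permutation module at each step, and ends with a direct limit. We need none of these steps. Multiplying each homogeneous component by a suitable power of a central variable $t$ turns $a\in q(E)^*$ into a rational function of $t$. Its value at $t=1$ is $a$, and its lowest coefficient at $t=0$ is homogeneous. When $a$ has homogeneous reduced norm, a one-paragraph descent in an ordinary polynomial ring (Lemma~\ref{lem:line}) shows that these two elements have the same class in $K_1(q(E))$.

The ingredients of this second argument also have antecedents. Turning a grading into a homotopy is the Swan--Weibel trick from the $K$-theory of graded rings. Lemma~\ref{lem:line} is in substance Platonov's one-variable stability theorem \cite{P2}, in the form that underlies Voskresenski\u{\i}'s description of $\SK$ by $R$-equivalence (see \cite{V}). Lowering degrees through a relation $fu=wg$ is the device used in \cite[Sec.~5]{HaW}; we obtain the relation by linear algebra rather than from composition series. What we add is the observation that the untwisted one-variable case, applied to $q(E)$ itself, yields the whole theorem.

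Section~2 collects notation and the standard facts that we use. Section~3 proves the congruence theorem and computes $\bH$, and Section~4 deduces (\ref{eq:intro-valued}). Section~5, which is independent of Sections~3 and~4, proves (\ref{eq:intro-stable}). For completeness, Section~6 derives the exact sequences by which \cite{KKW} describes the graded group $\TK(E)$.

\section{Notation and background}\label{sec:notation}

All division algebras, graded or not, are finite-dimensional over their centers. For such an algebra $R$, put $R'=[R^*,R^*]$ and $K_1(R)=R^*/R'$. Let $\TK(R)$ be the torsion subgroup of $K_1(R)$, and let $\SK(R)$ be the kernel of the reduced norm on $K_1(R)$. Their inverse images in $R^*$ are written $R^{(\mu)}$ and $R^{(1)}$. The group of roots of unity in a field $F$ is $\mu_F$, and its $p$-primary part is $\mu_F[p]$.

Let $A$ be a division algebra of degree $n$ over its center $F$. The reduced characteristic polynomial of an element of $A$ is the power of degree $n$ of its minimal polynomial. The kernel of the reduced trace $\Trd_A$ has dimension $n^2-1$ and is spanned by the additive commutators $xy-yx$, as one sees after splitting $A$. If $B$ is a central simple $L$-algebra of the same degree, and $\theta\colon A\to B$ is a ring homomorphism with $\theta(F)\subseteq L$, then
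\begin{equation}\label{eq:natural}
\Nrd_B(\theta(a))=\theta(\Nrd_A(a))\qquad\text{for all }a\in A.
\end{equation}
Indeed, $A\otimes_{F,\theta}L\to B$ is an isomorphism by simplicity and dimension count.

\smallskip

For graded division algebras we refer to \cite[Secs.~2, 3]{HaW}. Let $E=\bigoplus_{\gamma\in\Gamma_E}E_\gamma$ be one, with center $T$. Thus $\Gamma_E$ is a torsion-free abelian group, and $E^*$ is the set of nonzero homogeneous elements. Let $F=q(T)$ be the quotient field of $T$. Then $Q=q(E)=E\otimes_TF$ is a division algebra with center $F$, of degree $n$ where $n^2=[E:T]$. The reduced norm and trace of $E$ are the restrictions of those of $Q$. They take values in $T$, and by \cite[Prop.~3.2]{HaW},
\begin{equation}\label{eq:homogeneous}
\Nrd_E(E_\gamma)\subseteq T\cap E_{n\gamma}\qquad\text{and}\qquad \Trd_E(E_\gamma)\subseteq T\cap E_\gamma .
\end{equation}
The domain $T$ is integrally closed, so $F^*/T^*$ is torsion-free.

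Choose a total order on the group $\Gamma_E$. Taking the homogeneous component of lowest degree is multiplicative on $E\setminus\{0\}$. It therefore extends to a homomorphism $Q^*\to E^*$ which is the identity on $E^*$. Hence, as observed in \cite{HaW,KKW},
\begin{equation}\label{eq:injective}
K_1(E)\longrightarrow K_1(Q)\quad\text{is injective.}
\end{equation}

\smallskip

For a field or division algebra $R$ with a valuation $v$, we write $V_R$, $M_R$, $\ov R$, and $\Gamma_R$ for the valuation ring, its maximal ideal, the residue ring, and the value group. Let $K$ be a Henselian valued field. We use the following standard facts (see \cite[Chs.~3, 4]{EP}). A monic irreducible polynomial in $V_K[X]$ reduces to a power of an irreducible polynomial in $\ov K[X]$. The unique extension of $v$ to the separable closure of $K$ is Henselian and Galois invariant, and has divisible value group. We also use Hensel's lemma in its usual form for systems (see \cite[Th.~24]{K}):

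\begin{quote}
\emph{Let $L$ be a Henselian valued field, and let $P_1,\dots,P_r\in V_L[X_1,\dots,X_r]$. If all $P_i(0)$ lie in $M_L$ and the Jacobian determinant at $0$ lies in $V_L^*$, then the $P_i$ have exactly one common zero with all coordinates in $M_L$.}
\end{quote}
(The uniqueness holds because, for two such points, $P(x)-P(y)=J\cdot(x-y)$ with $J$ congruent modulo $M_L$ to the Jacobian matrix at $0$.)

Let $D$ be a division algebra with center $K$. Then $v$ extends uniquely to $D$, and the elements of $V_D$ have their minimal polynomials in $V_K[X]$. The filtration given by $v$ has an associated graded division algebra $\gr(D)$, whose component of degree $0$ is $\ov D$. For $a\in D^*$, let $\wt a$ be its image in $\gr(D)_{v(a)}$. The map $a\mapsto\wt a$ is an epimorphism $D^*\to\gr(D)^*$ with kernel $1+M_D$. Tameness will enter only through its characterization in \cite[Prop.~4.3]{HwW}: $D$ is tame if and only if
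\begin{equation}\label{eq:tame}
Z(\gr(D))=\gr(K)\qquad\text{and}\qquad [\gr(D):\gr(K)]=[D:K].
\end{equation}

\section{The congruence theorem and the obstruction group}\label{sec:congruence}

In this section and the next, $D$ is a tame division algebra of degree $n$ over its Henselian center $K$, and $N=n^2$. Put
$$
U=(1+M_D)\big/\big((1+M_D)\cap D'\big)\ \subseteq\ K_1(D).
$$
The obstruction group of \cite{KK} is the torsion subgroup of $U$, namely
$$
\bH=\big((1+M_D)\cap D^{(\mu)}\big)\big/\big((1+M_D)\cap D'\big).
$$
We will compute all of $U$. We begin by choosing a basis of $D$.

\begin{lemma}\label{lem:basis}
There is a $K$-basis $e_1,\dots,e_N$ of $D$ with the following properties:
\begin{enumerate}[font=\normalfont]
\item[(i)] $v\big(\sum c_ie_i\big)=\min_i v(c_ie_i)$ for all $c_1,\dots,c_N\in K$.
\item[(ii)] For $i\ge2$, we have $e_i=x_iy_i-y_ix_i$ with $x_i,y_i\in D^*$ and $v(e_i)=v(x_iy_i)$.
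\item[(iii)] $e_1\in V_D^*$ and $\Trd_D(e_1)\in V_K^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=\gr(D)$ and $T=\gr(K)$. By (\ref{eq:tame}), $Q=q(E)$ has center $q(T)$ and degree $n$. The homogeneous elements span $Q$, so one of them has nonzero reduced trace. Dividing it by its trace and using (\ref{eq:homogeneous}), we get $\varepsilon\in E_0$ with $\Trd_Q(\varepsilon)=1$. Choose $e_1\in V_D^*$ with $\wt e_1=\varepsilon$.

The kernel of $\Trd_Q$ is spanned by additive commutators of homogeneous elements. So it has a basis $\wt x_i\wt y_i-\wt y_i\wt x_i$, $2\le i\le N$, with $x_i,y_i\in D^*$. Put $e_i=x_iy_i-y_ix_i$. As $\wt x_i\wt y_i-\wt y_i\wt x_i$ is nonzero, it equals $\wt e_i$, and (ii) holds. Now $\wt e_1,\dots,\wt e_N$ are linearly independent over $T$, so the terms of least value in a sum $\sum c_ie_i$ cannot cancel. This proves (i), and shows that the $e_i$ form a basis.

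Finally, let $\chi\in V_K[X]$ be the reduced characteristic polynomial of $e_1$. It is a power of an irreducible polynomial, hence so is its reduction $\ov\chi$. Thus $\ov\chi$ is a power of the minimal polynomial of $\varepsilon$ over $\ov K=T_0$. This is also the minimal polynomial of $\varepsilon$ over $q(T)$, since $T_0$-independent elements of $E_0$ are $T$-independent (compare homogeneous components). Therefore $\ov\chi$ is the reduced characteristic polynomial of $\varepsilon$, and $\Trd_D(e_1)$ has residue $1$.
\end{proof}

\begin{proposition}\label{prop:normal-form}
For every $a\in1+M_D$ there is $c\in M_K$ with $a\equiv1+ce_1\pmod{D'}$.
\end{proposition}

\begin{proof}
Put $z_1=e_1$ and $w_1=0$, and for $i\ge2$ put $z_i=x_iy_i$ and $w_i=y_ix_i$. For every $i$, we have $e_i=z_i-w_i$ and $v(z_i),v(w_i)\ge v(e_i)$. Consider the following conditions on scalars $c_1,\dots,c_N$:
\begin{equation}\label{eq:system}
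\begin{gathered}
(1+c_1z_1)\cdots(1+c_Nz_N)\,=\,a\,(1+c_1w_1)\cdots(1+c_Nw_N),\\
v(c_i)+v(e_i)>0\quad\text{for all } i.
\end{gathered}
\end{equation}
It suffices to solve (\ref{eq:system}) in $K$. For then all the factors lie in $1+M_D$, and for $i\geq 2$ we have $1+c_iz_i=x_i(1+c_iw_i)x_i^{-1}$. These factors cancel in $K_1(D)$, leaving $1+c_1e_1\equiv a$ with $c_1\in M_K$.

We first solve (\ref{eq:system}) in the separable closure $L$ of $K$, reading the equation in $D\otimes_KL$. As $\Gamma_L$ is divisible, there are $\pi_i\in L^*$ with $v(\pi_i)=-v(e_i)$. Let $\Lambda\subseteq D\otimes_KL$ be the free $V_L$-module with basis $b_i=\pi_ie_i$. For $\pi\in L$ and $d\in D$, Lemma~\ref{lem:basis}(i) gives
$$
\pi d\in\Lambda\ \text{ if }\ v(\pi)+v(d)\ge0,\qquad \pi d\in M_L\Lambda\ \text{ if }\ v(\pi)+v(d)>0.
$$
So $\Lambda$ contains $1$ and all $b_ib_j$, and is a $V_L$-algebra. It also contains all $\pi_iz_i$ and $\pi_iw_i$, and $a\in1+M_L\Lambda$.

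Substitute $c_i=\pi_iX_i$. The inequalities in (\ref{eq:system}) become $X_i\in M_L$. The difference of the two sides of the equation becomes a polynomial $P\in\Lambda[X_1,\dots,X_N]$, and
$$
P\ \equiv\ b_1X_1+\dots+b_NX_N+(\text{terms of degree}\ge2)\pmod{M_L\Lambda}.
$$
Modulo $M_L$, the $N$ coordinates of $P$ in the basis $(b_i)$ therefore vanish at $0$ and have the identity as their Jacobian matrix there. By Hensel's lemma, (\ref{eq:system}) has exactly one solution $(c_i)$ in $L^N$.

The group $\Gal(L/K)$ acts on $D\otimes_KL$, fixing $D$, and it preserves $v$ on $L$. Hence it permutes the solutions of (\ref{eq:system}). The unique solution is thus fixed, and lies in $K^N$.
\end{proof}

\begin{theorem}\label{thm:congruence}
The reduced norm induces an isomorphism $U\cong1+M_K$. That is,
$$
\Nrd_D(1+M_D)=1+M_K\qquad\text{and}\qquad(1+M_D)\cap D^{(1)}\subseteq D'.
$$
\end{theorem}

\begin{proof}
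The polynomial $f(X)=\Nrd(1+Xe_1)=1+\Trd_D(e_1)X+\cdots$ lies in $V_K[X]$, and its linear coefficient is a unit. By Hensel's lemma, $f$ maps $M_K$ bijectively onto $1+M_K$. In particular, every element of $1+M_K$ is the reduced norm of an element of $1+M_D$. Now take $a\in1+M_D$, and let $c$ be as in Prop.~\ref{prop:normal-form}. Then $\Nrd_D(a)=f(c)\in1+M_K$. If $\Nrd_D(a)=1$, then $c=0$, so $a\in D'$.
\end{proof}

\begin{corollary}[{\cite[Sec.~4]{KKW}}]\label{cor:H}
The reduced norm induces an isomorphism $\bH\cong\mu_K\cap(1+M_K)$. The latter group is $\mu_K[p]$ if $\charr(\ov K)=p>0$, and is trivial if $\charr(\ov K)=0$.
\end{corollary}

\begin{proof}
For the isomorphism, take torsion subgroups in Th.~\ref{thm:congruence}. If $m$ is nonzero in $\ov K$, then $1$ is the only root of $X^m-1$ in $1+M_K$, by the uniqueness in Hensel's lemma. If $\charr(\ov K)=p>0$, then every element of $\mu_K[p]$ has residue $1$. These two facts give the second assertion.
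\end{proof}

\begin{remark}
The proof shows that each $a\in(1+M_D)\cap D^{(1)}$ is a product of $n^2-1$ commutators. Indeed, $c_1=0$ in (\ref{eq:system}), so $a=u_2\cdots u_N\,r_N^{-1}\cdots r_2^{-1}$ with $u_i$ conjugate to $r_i$. Each $u_ir_i^{-1}$ is a commutator, and one applies the identity $ubr^{-1}=(ubu^{-1})(ur^{-1})$ repeatedly.
\end{remark}

\section{The exact sequence for $\mathrm{TK}_1(D)$}\label{sec:valued}

We can now prove the first comparison theorem. Its left term has been determined in Cor.~\ref{cor:H}.

\begin{theorem}[{\cite[Th.~5.1]{KKW}}]\label{thm:valued}
For every tame division algebra $D$ with Henselian center $K$, the map $a\mapsto\wt a$ induces an exact sequence
$$
1\longrightarrow\bH\longrightarrow\TK(D)\longrightarrow\TK(\gr(D))\longrightarrow1.
$$
\end{theorem}

\begin{proof}
The epimorphism $D^*\to\gr(D)^*$ has kernel $1+M_D$, so it gives an exact sequence
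$$
1\longrightarrow U\longrightarrow K_1(D)\longrightarrow K_1(\gr(D))\longrightarrow1.
$$
Passing to torsion subgroups is left exact, so only surjectivity needs proof.

Lift a given element of $\TK(\gr(D))$ to $x\in K_1(D)$. Then $x^m\in U$ for some $m\ge1$, whence $\Nrd_D(x)^m\in1+M_K$. So $\Nrd_D(x)$ is a unit whose residue is a root of unity, say of order $r$. As $r\ne0$ in $\ov K$, this residue lifts to some $\zeta\in K$ with $\zeta^r=1$. By Th.~\ref{thm:congruence}, after multiplying $x$ by an element of $U$ we may assume that $\Nrd_D(x)=\zeta$. Then $x^{mr}$ lies in $U$ and has reduced norm $1$. By the same theorem, $x^{mr}=1$.
\end{proof}

\section{The stability theorem}\label{sec:stability}

We start with an ungraded lemma. Let $A$ be a division algebra of degree $n$ over its center $F$, let $t$ be a central indeterminate, and let $A(t)=A\otimes_FF(t)$ be the quotient division ring of $A[t]$. For $c\in\{0,1\}$, write a nonzero $f\in A[t]$ as $(t-c)^kf_1$ with $f_1\in A[t]$ and $f_1(c)\ne0$, and put $s_c(f)=f_1(c)$. This is multiplicative in $f$, so it extends to a homomorphism
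$$
s_c\colon A(t)^*\longrightarrow A^*.
$$
Both $s_0$ and $s_1$ fix $A^*$, send $t$ to $1$, and send $A(t)'$ into $A'$.

\begin{lemma}\label{lem:line}
Let $h\in A(t)^*$. If $\Nrd(h)\in F^*t^k$ for some $k\in\zz$, then $s_0(h)\equiv s_1(h)\pmod{A'}$.
\end{lemma}

\begin{proof}
Put $R=A[t]$. For nonzero $f\in R$ we have $\deg\Nrd(f)=n\deg f$, because the leading coefficient of $f$ is invertible. Hence $n\mid k$. Replacing $h$ by $ht^{-k/n}$, we may assume that $\Nrd(h)\in F^*$. It then suffices to show that $h\in A^*A(t)'$.

Choose nonzero $f,g\in R$ with $h\equiv fg^{-1}\pmod{A(t)'}$ and with $\deg g$ minimal. Since $\Nrd(f)=\Nrd(h)\Nrd(g)$, we have $\deg f=\deg g$. Suppose that this degree is positive. Then $\Nrd(f)$ and $\Nrd(g)$ have a common root $\alpha$ in an algebraic closure $\Omega$ of $F$. So $f(\alpha)$ and $g(\alpha)$ are singular matrices in $A\otimes_F\Omega\cong M_n(\Omega)$. Choose a nonzero row $\xi$ and a nonzero column $\eta$ with $\xi f(\alpha)=0$ and $g(\alpha)\eta=0$. The map $r\mapsto\xi\,r(\alpha)\,\eta$ vanishes on $fR+Rg$. It does not vanish on $R$, since $A$ spans $M_n(\Omega)$. Therefore left multiplication by $f$ on the finite-dimensional $F$-space $R/Rg$ is not surjective, and so it is not injective. By division with remainder, a nonzero element of its kernel is represented by some $u\in R$ with $\deg u<\deg g$. Thus
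$$
fu=wg\qquad\text{with } u,w\in R\setminus\{0\}.
$$
This gives $h\equiv wu^{-1}\pmod{A(t)'}$, contrary to the minimality of $\deg g$. Hence $f,g\in A^*$.
\end{proof}

Now let $E$ be any graded division algebra, with center $T$. Put $F=q(T)$ and $Q=q(E)$. We apply the lemma with $A=Q$.

\begin{proposition}\label{prop:image}
$E^*Q'=\{a\in Q^*\mid\Nrd_Q(a)\in T^*\}$.
\end{proposition}

\begin{proof}
The inclusion $\subseteq$ follows from (\ref{eq:homogeneous}). Conversely, suppose that $\Nrd_Q(a)\in T^*$, and write $a=fg^{-1}$ with $f\in E$ and $g\in T$. Let $S$ be the finite set of degrees of the nonzero homogeneous components of $f$ and $g$. Since $\Gamma_E$ embeds in a $\qq$-vector space, there is a homomorphism $\varphi\colon\Gamma_E\to\qq$ which is injective on $S$. After scaling $\varphi$, we may assume that $\varphi(S)\subseteq\zz$.

Let $L=\bigcup_{m\ge1}F(t^{1/m})$, and define a ring homomorphism
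$$
\theta\colon E\longrightarrow Q\otimes_FL,\qquad \textstyle\sum_\gamma e_\gamma\longmapsto\sum_\gamma e_\gamma\,t^{\varphi(\gamma)}\quad(e_\gamma\in E_\gamma).
$$
It is injective, because the coefficients of $\theta(e)$ add up to $e$, and it maps $T$ into the field $L$. So it extends to $Q$, with $\theta(F)\subseteq L$.

Put $h=\theta(a)=\theta(f)\theta(g)^{-1}$. As $\varphi(S)\subseteq\zz$, we have $h\in Q(t)^*$. Since $\Nrd_Q(a)$ is homogeneous, (\ref{eq:natural}) gives
$$
\Nrd(h)=\theta(\Nrd_Q(a))=\Nrd_Q(a)\,t^k,
$$
where $k$ is an integer because $\Nrd(h)\in F(t)$. Now $s_1(h)=fg^{-1}=a$. On the other hand, as $\varphi$ is injective on $S$, all the coefficients of the Laurent polynomials $\theta(f)$ and $\theta(g)$ are homogeneous. So $s_0(h)\in E^*$. By Lemma~\ref{lem:line}, $a\in E^*Q'$.
\end{proof}

\begin{theorem}[{\cite[Th.~6.4]{KKW}; for $\SK$, \cite[Th.~5.7]{HaW}}]\label{thm:stability}
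For every graded division algebra $E$ with $Q=q(E)$, the map $K_1(E)\to K_1(Q)$ is injective with torsion-free cokernel. It restricts to isomorphisms
$$
\TK(E)\cong\TK(Q)\qquad\text{and}\qquad\SK(E)\cong\SK(Q).
$$
\end{theorem}

\begin{proof}
By (\ref{eq:injective}) and Prop.~\ref{prop:image}, the sequence
$$
1\longrightarrow K_1(E)\longrightarrow K_1(Q)\xrightarrow{\ \Nrd\ }F^*/T^*
$$
is exact. As $F^*/T^*$ is torsion-free, so is the cokernel of $K_1(E)\to K_1(Q)$. Hence these two groups have the same torsion subgroup. The sequence also shows that $\SK(Q)$ lies in the image of $K_1(E)$. Since $\Nrd_E$ is the restriction of $\Nrd_Q$, its inverse image there is $\SK(E)$.
\end{proof}

\section{Exact sequences for $\mathrm{TK}_1$ of a graded division algebra}\label{sec:graded}

Both comparison theorems lead to a graded group $\TK(E)$. In \cite[Th.~3.2]{KKW} this group is described by three linked exact sequences, which we now derive. No new idea is involved here: the argument condenses the one in \cite{KKW}, which follows \cite[Th.~3.4]{HaW}.

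Let $E$ be a graded division algebra with center $T$. Put $Z_0=Z(E_0)$, $\IE=[E_0^*,E^*]$, and $\wt N=N_{Z_0/T_0}\circ\Nrd_{E_0}\colon E_0^*\to T_0^*$. We use two structural facts. First, $Z_0/T_0$ is Galois, and conjugation maps $E^*$ onto $G=\Gal(Z_0/T_0)$ \cite[Prop.~2.3]{HwW}. Second, $\Nrd_E(a)=\wt N(a)^d$ for $a\in E_0^*$, where $d$ is the positive integer $\ind(E)/(\ind(E_0)[Z_0:T_0])$ \cite[Prop.~3.2(iv)]{HaW}. For the $G$-module $B=\Nrd_{E_0}(E_0^*)$, set
$$
I_G(B)=\langle\, b\,\sigma(b)^{-1}\mid b\in B,\ \sigma\in G\,\rangle\quad\text{and}\quad B^{(\mu)}=\{b\in B\mid N_{Z_0/T_0}(b)\in\mu_{T_0}\}.
$$

\begin{theorem}[{\cite[Th.~3.2]{KKW}}]
The following sequences are exact, where $\alpha$ is induced by the commutator of homogeneous elements:
\begin{gather}
1\to(\IE\cap E_0^{(1)})/E_0'\to\SK(E_0)\to\Emu/\IE\xrightarrow{\Nrd_{E_0}}B^{(\mu)}/I_G(B)\to1,\label{eq:first}\\
1\to\ker(\wt N)/\IE\to\Emu/\IE\xrightarrow{\ \wt N\ }\mu_{T_0}\cap\wt N(E_0^*)\to1,\label{eq:second}\\
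\Gamma_E/\Gamma_T\wedge\Gamma_E/\Gamma_T\xrightarrow{\ \alpha\ }\Emu/\IE\to\TK(E)\to1.\label{eq:third}
\end{gather}
\end{theorem}

\begin{proof}
The group $\SK$ of a division algebra is torsion \cite[\S23]{D}, so $\SK(E)$ is torsion by (\ref{eq:injective}). Hence $a\in E^*$ lies in $\Emu$ exactly when $\Nrd_E(a)$ is a root of unity. By (\ref{eq:homogeneous}) this forces $a\in E_0$, so
\begin{equation}\label{eq:Emu}
\Emu=\wt N^{-1}(\mu_{T_0})=\Nrd_{E_0}^{-1}(B^{(\mu)}).
\end{equation}
Let $a\in E_0^*$, let $b=\Nrd_{E_0}(a)$, and let $x\in E^*$ induce $\sigma\in G$. Then $\Nrd_{E_0}(axa^{-1}x^{-1})=b\,\sigma(b)^{-1}$ by (\ref{eq:natural}). Therefore $\Nrd_{E_0}(\IE)=I_G(B)$ and $\wt N(\IE)=1$. By (\ref{eq:Emu}), $\Nrd_{E_0}$ maps $\Emu$ onto $B^{(\mu)}$ with kernel $E_0^{(1)}$, and $\wt N$ maps $\Emu$ onto $\mu_{T_0}\cap\wt N(E_0^*)$ with kernel $\ker(\wt N)$. Factoring out $\IE$ gives (\ref{eq:first}) and (\ref{eq:second}).

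Since $E'\subseteq E_0^*$, commutators are central in $E^*/\IE$. So the commutator pairing on this group is alternating and bimultiplicative. It is trivial when either argument comes from $E_0^*T^*$, and $E^*/E_0^*T^*\cong\Gamma_E/\Gamma_T$. It thus induces a homomorphism $\alpha$ with image $E'/\IE$, which gives (\ref{eq:third}).
\end{proof}

\end{document}
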